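# Multi-bit mid-circuit logic executed by a single spin in optimal time

Claude

*Autonomous unpublished manuscript*

**Feedforward that stays in the qubit layer would ease the demands on wiring and sensors in a large spin-qubit processor. Jones *et al.* demonstrated such an operation in silicon, using the charge displaced during Pauli spin blockade to rotate a neighbouring spin [1]. That operation responds to one bit, applies one phase gate and is limited by dephasing, whereas error correction requires decisions based on many bits [2,3]. Here we show theoretically that the same interaction lets one data spin execute a lookup table indexed by the number of odd outcomes among $n$ ancilla pairs. The execution is exact, and its duration is bounded independently of $n$. Let $t_\pi$ be the time in which the most weakly coupled charge imparts a phase $\pi$. Any table of states takes less than $2t_\pi$, any table of Pauli corrections less than $4t_\pi$, and any table of single-qubit gates less than $6t_\pi$. We prove that no pulse sequence can lower the constants 2 and 4 for large $n$, even for a majority vote. We also bound the dephasing error, for arbitrary stationary noise, using only the short-time part of the Hahn-echo curve.**

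Parity checks and error correction are advancing quickly in silicon [4–6]. The usual way to act on their outcomes is to detect each one with a charge sensor and pass it to a classical controller. However, the charge that moves during Pauli spin blockade (PSB) also shifts the frequencies of nearby spins [7,8]. Jones *et al.* turned this shift into charge-driven spin (CDS) control and performed a conditional $Z(\pi)$ with the ancilla sensor switched off [1].

Two obstacles separate that experiment from in-layer decoding. First, accumulated phases add, so waiting longer or adding charges cannot produce a rule such as a majority vote. Second, the shift is weak. With $t_\pi=42$ µs, the echo sequence lasted 84 µs, longer than the coherence time $T_2^{\rm Hahn}=76.3$ µs. The in-layer instrument fidelity was 0.592, against 0.801 with a classical controller. Ref. [1] also reports a faster mechanism based on exchange modulation, again for one bit.

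Composite pulses can make a spin respond nonlinearly to a frequency shift [9]. Maslov *et al.* used them to flip a qubit according to any symmetric Boolean function [10]. Fong and Lau obtained arbitrary photon-number-dependent phases in a time that, in our notation, is $4t_\pi$ for any number of levels [11]. Both constructions give rotations about one fixed axis. A Pauli correction then needs two passes, and a general gate needs three. Selective driving gives approximate multi-controlled gates [12], and minimum times for three-qubit gates have been estimated numerically [13]. To our knowledge, the optimal time for many control bits has not been determined.

We remove the restriction to one axis, determine the speed limit, and protect the resulting sequences against dephasing. All results are analytical, and the proofs are in the Methods.

## Multi-bit charge-driven control

Consider one data spin near $n$ ancilla pairs with parities $x_j\in\{0,1\}$, where 1 denotes odd. In the rotating frame, with $\hbar=1$,

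$$H(t)=H_{\rm c}(t)+\frac12\Big[\beta(t)+\sum_{j=1}^n\omega_j\nu_j(t)\Big]Z. \tag{1}$$

Here $H_{\rm c}$ is the drive, $\beta$ is frequency noise and $\omega_j$ is the calibrated shift due to pair $j$, which may have either sign. The variable $\nu_j$ equals 1 when the electron of pair $j$ is displaced. A schedule fixed in advance selects one of three settings for each pair:

- $\nu_j=0$, outside the PSB window;
- $\nu_j=x_j$, inside the window;
- $\nu_j=1-x_j$, inside the window after one spin of the pair has been flipped.

Neither the drive nor the schedule depends on $x$, so no sensor is needed.

Ref. [1] characterized this interaction for one pair. We assume that the shifts from several pairs add, and that a pair keeps its parity when it is cycled through the window, as in repeated-blockade initialization [14,15]. Durations count the time between pulses. We first treat the pulses as ideal and instantaneous, and include imperfections in the error analysis.

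A rule depends on the outcomes through a count $w$. We define

$$w=\sum_j a_jx_j,\qquad M=1+\sum_j a_j,\qquad \omega=\min_j\frac{|\omega_j|}{a_j},\qquad t_\pi=\frac{\pi}{\omega}, \tag{2}$$

where the $a_j$ are positive integers, so that $w\in\{0,\dots,M-1\}$. Any outcome may be complemented first. Unit weights give the number of odd outcomes. Binary weights cover every rule on $n$ bits, at the price of a smaller $\omega$.

The basic operation is an echo cell of length $\tau$, in which the data spin and the ancilla parities are inverted together, as in decoupled two-qubit gates [16]. Static noise cancels, while the charge signal accumulates in both halves. Adjusting each pair's dwell time in the window compensates for unequal couplings. The cell applies $S(\omega\tau w)$, where $S(\theta)=e^{-i\theta Z/2}$ (see Methods). A one-bit $Z(\pi)$ therefore takes $t_\pi$, half the echo time of ref. [1]. If the parities are never inverted, all our constructions still work, at half the speed.

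## In-layer lookup tables

We interleave fixed rotations with steps $S(2\pi w/M)$, each lasting $2t_\pi/M$.

**Result 1 (lookup tables).** *In the absence of noise, the following operations can be performed exactly, up to an overall phase for each $w$.*

1. *For any states $\psi_0,\dots,\psi_{M-1}$, the map $|0\rangle\mapsto\psi_w$, or its inverse, in time $2(1-1/M)\,t_\pi$.*
2. *For gates $G_0,\dots,G_{M-1}\in SU(2)$ such that $|{\rm tr}(G_wC^\dagger)|$ is independent of $w$ for some $C\in SU(2)$, the gate $G_w$ in time $4(1-1/M)\,t_\pi$. This condition holds for every table with at most four distinct gates, and for every table of rotations about a common axis.*
3. *For any gates $G_0,\dots,G_{M-1}$, the gate $G_w$ in time $6(1-1/M)\,t_\pi$.*

Part 1 covers the stabilization of a measured qubit to a fixed state, which is the task demonstrated in ref. [1], as well as the adaptive choice of a measurement basis. Parts 2 and 3 act on an unknown data state, which may be entangled with other qubits. Part 2 includes every choice among $I$, $X$, $Y$ and $Z$.

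The main step is part 1. A sequence of $M-1$ steps corresponds to a two-component polynomial of degree at most $M-1$ with unit norm on the unit circle. Interpolating $M$ arbitrary states normally violates this norm condition between the interpolation points. However, the overall phases of the states are free. We show that choosing them to maximize the mean degree of the polynomial makes its norm exactly constant. Phase optimization on a torus has a precedent in the theory of biunimodular vectors [17], and the conversion of the polynomial into pulses is standard [18,19].

A majority vote of three outcomes illustrates the method. Here $M=4$, and each step rotates the Bloch vector by $\pi w/2$ about $z$. Start along $\mathbf e=(1,0,1)/\sqrt2$. Two steps give $(1,0,1)/\sqrt2$ for even $w$ and $(-1,0,1)/\sqrt2$ for odd $w$. These directions are perpendicular, so a fixed pulse takes them to $+\hat x$ and $-\hat y$. A third step then gives $+\hat x$ for $w=0,1$ and $-\hat x$ for $w=2,3$. Calling this sequence $V_w$, we have

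$$e^{i\pi X/4}\,V_w\,e^{-i\pi\,\mathbf e\cdot\boldsymbol\sigma/4}\,V_w^\dagger=\begin{cases}I,&w\le1,\\ iX,&w\ge2,\end{cases} \tag{3}$$

in a total time of $3t_\pi$.

## Speed limit

These sequences use the charges only through their sum. A faster scheme might switch each charge separately, use shaped drives, or accept a very small error. We show that none of these options lowers the constants.

**Result 2 (speed limit).** *Let $\beta=0$, $a_j=1$ and $|\omega_j|=\omega$. Fix two gates $G_0,G_1$ that differ by more than a phase, and a duration $T<4t_\pi$. There exist $n_0$ and $\varepsilon_0>0$ with the following property. For all $n\ge n_0$ and $1\le m\le n$, any drive and schedule of duration at most $T$ that aim to apply $G_0$ for $w<m$ and $G_1$ for $w\ge m$ have process infidelity at least $\varepsilon_0$ for some outcome string.*

*The same holds, with $T<2t_\pi$ and state infidelity, for preparing one of two distinct states from a fixed input.*

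The result covers AND, OR and majority, and allows drives of unlimited strength. It concerns one data spin governed by equation (1), without helper qubits or logic among the ancillas.

The proof first finds many charges that act almost identically on the spin, and so define an entire function of their count. For gates, that function must reach $\pm1$ with zero slope at every positive integer. The signs are free, because they are unobservable global phases. We adapt Szegő's argument on sequences with finitely many values [20] to show that no choice of signs works below $4t_\pi$. Table 1 collects the results.

**Table 1 | Durations valid for all $n$, in units of $t_\pi$.** The earlier values use one fixed-axis pass [10,11] for each rotation angle required. The lower bounds follow from Result 2.

| Task | Earlier | Result 1 | Lower bound |
|---|---|---|---|
| Any table of states | 8 | **2** | **2** |
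| Rotations about one axis | 4 | 4 | **4** |
| Any table of Pauli corrections | 8 | **4** | **4** |
| Any table of gates | 12 | **6** | **4** |

## Error analysis

With the couplings of ref. [1], multi-bit sequences outlast $T_2^{\rm Hahn}$. We therefore divide each step into shorter echo cells. A cell has two orientations, according to which half the spin spends inverted. Both give the same conditional rotation, but they acquire opposite noise phases. We choose the orientations independently at random, following the principle of randomized decoupling and compiling [21,22]. These choices are made before the run.

Let $W(\tau)$ be the coherence remaining after one Hahn echo of total length $\tau$. Let $p$ bound the error per cell from all other causes, including imperfect pulses, dephasing during pulses, dwell-time errors and loss of ancilla parity.

**Result 3 (error bound).** *Let $\beta$ be any stationary classical noise, optionally accompanied by pure dephasing from a finite, unpolarized spin bath. For every outcome string, a sequence of $N$ randomly oriented cells of length $\tau$ implements its target with error*

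$$\varepsilon\le N\left[\frac{1-W(\tau)}{2}+p\right]. \tag{4}$$

*Here $\varepsilon$ is half the diamond distance, which also bounds the process infidelity.*

No Gaussian approximation or spectral model is needed. For comparison, the single echo of ref. [1] has dephasing error $[1-W(2t_\pi)]/2$.

For $W(t)=\exp[-(t/T_2^{\rm Hahn})^\alpha]$ and total duration $T=N\tau$, the dephasing term in equation (4) is at most $\tfrac12N^{1-\alpha}(T/T_2^{\rm Hahn})^\alpha$. If $\alpha>1$, it vanishes as the cells are shortened, with no increase in the charge coupling. The attainable error is then set by the trade-off with $p$.

Extended Data Table 1 evaluates the bound for the values of $t_\pi$ and $T_2^{\rm Hahn}$ in ref. [1], with assumed $\alpha$ and $p$. For $\alpha=2$ and $p=10^{-3}$, the one-bit error is at most 0.025, compared with 0.351 for the single echo. The three-bit majority then has error at most 0.074. For exponential decay, the one-bit error falls only from 0.334 to at most 0.213, because the gain comes solely from halving the duration.

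## Outlook

We have extended CDS control from one phase gate conditioned on one bit to arbitrary single-qubit lookup tables conditioned on a weighted count. The durations for state tables and Pauli corrections have optimal constants. Majority votes and syndrome matching, which are ingredients of measurement-free error correction [2,3], can thus be carried out by the data spin itself.

Several limitations remain. The protocols have not been tested experimentally, and the per-cell error $p$ has to be measured. It will generally grow with the number of pairs, while $t_\pi$ is set by the weakest coupling. The sequences are not fault tolerant on their own. Our proof of Result 2 gives no explicit $n_0$ or $\varepsilon_0$, and small instances can be faster. For completely general gate tables, the optimal constant lies between 4 and 6, and we have not determined it.

The first experimental test needs only the device of ref. [1]. Replacing its single echo by randomly oriented cells would test equation (4) against the measured Hahn-echo curve.

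## Methods

### Echo cells

Split a cell into two halves of length $\tau/2$ and choose an orientation $s=\pm1$. For $s=+1$, apply $X$ to the data spin after each half. For $s=-1$, apply $X$ before each half. Phase then accumulates with sign $s$ in the first half and $-s$ in the second.

Define the dwell time

$$u_j=\frac{a_j\omega\tau}{2|\omega_j|}\le\frac\tau2 .$$

In the half whose sign equals that of $\omega_j$, hold $\nu_j=x_j$ for time $u_j$. In the other half, hold $\nu_j=1-x_j$ for time $u_j$. At all other times set $\nu_j=0$. Pair $j$ contributes the phase $|\omega_j|u_j(2x_j-1)=a_j\omega\tau(x_j-\tfrac12)$. The cell therefore applies $S(\theta_{\rm cell})$, with

$$\theta_{\rm cell}=\omega\tau\Big(w-\frac{M-1}{2}\Big)+s\varphi,\qquad \varphi=\int_{\text{first half}}\beta\,dt-\int_{\text{second half}}\beta\,dt. \tag{5}$$

A virtual $Z$ rotation removes the known offset, together with any calibrated phase caused by the gate voltages. This leaves $S(\omega\tau w+s\varphi)$. Using $\nu_j=0$ in place of $1-x_j$ halves the signal and leaves $\varphi$ unchanged.

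### Interpolation of state tables

Let $\theta_k=2\pi k/M$ and $z_k=e^{i\theta_k}$ for $k=0,\dots,M-1$. Given unit vectors $\psi_k\in\mathbb C^2$ and real phases $\xi_k$, define

$$P(z)=\sum_{l=0}^{M-1}c_lz^l,\qquad c_l=\frac1M\sum_{k=0}^{M-1}e^{i\xi_k}z_k^{-l}\psi_k .$$

Fourier inversion gives $P(z_k)=e^{i\xi_k}\psi_k$. Choose the phases to maximize

$$\Phi(\xi)=\sum_{l=0}^{M-1}l\,\|c_l\|^2 .$$

A maximum exists because $\Phi$ is a smooth function on a torus.

We have $\partial c_l/\partial\xi_k=(i/M)z_k^{-l}P(z_k)$ and $dP(e^{i\theta})/d\theta=i\sum_l l\,c_le^{il\theta}$. With the inner product antilinear in its first argument,

$$\frac{\partial\Phi}{\partial\xi_k}=\frac2M\,{\rm Re}\Big\langle\sum_l l\,c_lz_k^l,\;iP(z_k)\Big\rangle=-\frac1M\,\frac{d}{d\theta}\|P(e^{i\theta})\|^2\Big|_{\theta=\theta_k}. \tag{6}$$

At the maximum, all these derivatives vanish. Hence $\|P(e^{i\theta})\|^2-1$ has a double zero at each of the $M$ points $\theta_k$. It is a trigonometric polynomial of degree at most $M-1$, so it has at most $2M-2$ zeros per period, counted with multiplicity, unless it vanishes identically. Therefore $\|P\|=1$ on the whole unit circle. Any stationary point of $\Phi$ serves equally well.

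### Conversion to pulses

We recall the standard factorization [18,19]. Suppose that $P$ has degree at most $d$, with $d\ge1$, and unit norm on the circle. The coefficient of $z^d$ in $\|P\|^2$ gives $\langle c_0,c_d\rangle=0$. There is thus a rank-one orthogonal projector $\Pi$ with $\Pi c_0=0$ and $\Pi c_d=c_d$. Then $(1-\Pi+z^{-1}\Pi)P(z)$ is a unit-norm polynomial of degree at most $d-1$.

Repeating this reduction expresses $P$ as $M-1$ factors of the form $1-\Pi+z\Pi$ acting on a constant unit vector. At $z=e^{i\theta}$, each factor equals $e^{i\theta/2}RS(\theta)R^\dagger$ for a fixed $R\in SU(2)$. We obtain fixed rotations $R_0,\dots,R_{M-1}$ such that

$$V_w=R_{M-1}S(\theta_w)R_{M-2}\cdots R_1S(\theta_w)R_0$$

maps $|0\rangle$ to $\psi_w$ up to a phase. The $M-1$ steps take $2(1-1/M)t_\pi$. Since $S(\theta)^\dagger=XS(\theta)X$, the inverse takes the same time. This proves part 1 of Result 1.

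### Gate tables

Under the hypothesis of part 2, choose the signs of the $G_w$ so that ${\rm tr}(G_wC^\dagger)=2\cos(\gamma/2)$ for a common $\gamma$. Then $G_wC^\dagger=e^{-i\gamma\,\mathbf n_w\cdot\boldsymbol\sigma/2}$ for some unit vectors $\mathbf n_w$. Apply part 1 to the states with Bloch vectors $\mathbf n_w$. This gives $V_wZV_w^\dagger=\mathbf n_w\cdot\boldsymbol\sigma$, whatever the phases $\xi_w$. Hence

$$G_w=V_w\,e^{-i\gamma Z/2}\,V_w^\dagger\,C, \tag{7}$$

which takes $4(1-1/M)t_\pi$.

To check the two stated cases, identify $SU(2)$ with the unit sphere in $\mathbb R^4$, where the scalar product is $\tfrac12{\rm tr}(GC^\dagger)$. For four gates $g_1,\dots,g_4$, take a unit vector $C$ orthogonal to $g_2-g_1$, $g_3-g_1$ and $g_4-g_1$. Rotations about a common axis lie in a two-dimensional subspace, and we take $C$ orthogonal to it.

For an arbitrary table, apply part 1 with $\psi_w=G_w|0\rangle$. Then $V_w^\dagger G_w$ is diagonal for every $w$, so these gates form a table of rotations about $z$. Apply that table by part 2, and then apply $V_w$. The total time is $6(1-1/M)t_\pi$, which proves part 3.

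### Reduction of the speed limit to one variable

For $\beta=0$, every allowed schedule has the form

$$H_x(t)=H_0(t)+\frac\omega2\sum_jg_j(t)\,x_jZ,\qquad|g_j(t)|\le1,$$

with $H_0$ independent of $x$ and, without loss of generality, traceless. We prove the bound for all such Hamiltonians, allowing instantaneous pulses in $H_0$. Shorter protocols can be padded to duration $T$ with $H_x=0$.

**Reduction to OR.** This class is closed under fixing and complementing bits. Fixing $m-1$ bits to 1 turns the threshold rule into OR on $n-m+1$ bits. Alternatively, fixing $n-m$ bits to 0 and complementing the others gives OR on $m$ bits, with the two targets exchanged. One of these numbers is at least $n/2$, so it suffices to treat OR.

Suppose that Result 2 fails for OR. There is then a sequence of protocols of duration $T$ with $n\to\infty$ and worst-case infidelity tending to zero.

**Interaction picture.** Let $U_x(t)$ be the propagator for outcome string $x$, and set $Q_x=U_0^\dagger U_x$. Then

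$$i\dot Q_x=\sum_jx_jh_j(t)\,Q_x,\qquad h_j=\frac\omega2\,g_j\,U_0^\dagger ZU_0,\qquad\|h_j\|\le\frac\omega2 .$$

The primitives $K_j(t)=\int_0^th_j$ start at zero and are $\omega/2$-Lipschitz. By the Arzelà–Ascoli theorem, all such traceless Hermitian paths form a compact set in the uniform norm.

For each integer $r$, cover this set by finitely many balls of radius $1/r$. Once $n$ is large enough, one ball contains the primitives of $r$ different bits. Pass to a subsequence along which the centres of these balls converge to a path $K$. Then $K(t)=\int_0^th$, where $h$ is traceless and Hermitian with $\|h\|\le\omega/2$. For each fixed $k$, the protocols in this subsequence eventually contain $k$ bits whose primitives all tend uniformly to $K$.

**Continuity.** Let $Q_a,Q_b$ be the propagators of bounded Hermitian generators $a(t),b(t)$. Integrating $\frac{d}{dt}(Q_b^\dagger Q_a)=-iQ_b^\dagger(a-b)Q_a$ by parts gives

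$$\|Q_a(T)-Q_b(T)\|\le\sup_{t\le T}\Big\|\int_0^t(a-b)\Big\|\;\Big(1+\int_0^T(\|a\|+\|b\|)\Big). \tag{8}$$

For complex $\lambda$, let $Q(\lambda)$ be the propagator at time $T$ generated by $\lambda h(t)$. Let $x$ have ones on exactly the $k$ bits selected above. Equation (8), with $a=\sum_jx_jh_j$ and $b=kh$, shows that $Q_x(T)\to Q(k)$.

The Dyson series shows that $Q$ is entire. It lies in $SU(2)$ for real $\lambda$, and $Q(0)=I$. Any solution $v(t)$ satisfies $\frac{d}{dt}\|v\|^2=2\,{\rm Im}\lambda\,\langle v,hv\rangle$, so

$$\|Q(\lambda)\|\le e^{\sigma|{\rm Im}\lambda|},\qquad\sigma=\omega T/2. \tag{9}$$

### Proof of the speed limit

We use Carlson's theorem [23]. It states that a function $F$ vanishes identically if it is analytic for ${\rm Re}\lambda\ge0$, is $O(e^{\kappa|\lambda|})$ there with $\kappa<\pi$, and vanishes at $0,1,2,\dots$

**States.** Here $T<2t_\pi$, so $\sigma<\pi$. The target is $\psi_0$ for $x=0$ and $\psi_1$ otherwise. Pass to a subsequence with $U_0(T)\to U_*$, and define

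$$b(\lambda)=\langle\psi_1^\perp|U_*Q(\lambda)|0\rangle,$$

where $\psi_1^\perp$ is a unit vector orthogonal to $\psi_1$. Then $b(k)=0$ for every integer $k\ge1$, whereas $|b(0)|=|\langle\psi_1^\perp|\psi_0\rangle|>0$. By equation (9), Carlson's theorem applies to $b(\lambda+1)$ and gives $b\equiv0$. This is a contradiction.

**Gates.** Here $T<4t_\pi$, so $\sigma<2\pi$. Let $G=G_0^\dagger G_1\ne\pm I$. Vanishing infidelity implies $Q(k)=\pm G$ for every integer $k\ge1$. Define

$$A(\lambda)=\tfrac12{\rm tr}\big[G^\dagger Q(\lambda)\big].$$

On the real axis, $A$ is real and $|A|\le1$. Therefore

$$A(k)=\pm1,\quad A'(k)=0\quad(k\ge1),\qquad|A(0)|=1-\eta,\quad0<\eta\le1. \tag{10}$$

Let $\mathcal B$ be the set of entire functions satisfying $|B(\lambda)|\le2e^{\sigma|{\rm Im}\lambda|}$. We derive a contradiction in three steps.

*Step 1. If $B\in\mathcal B$ has double zeros at all positive integers, then $B\equiv0$.* The function $F(\lambda)=B(\lambda+1)/\sin\pi\lambda$ is analytic for ${\rm Re}\lambda>-1$ and vanishes at $0,1,2,\dots$ Outside discs of radius $1/4$ about the integers, $|\sin\pi\lambda|\ge c\,e^{\pi|{\rm Im}\lambda|}$ for a constant $c>0$. Inside the discs about the non-negative integers, $F$ is uniformly bounded by the maximum principle. Thus $F=O(e^{\kappa|\lambda|})$ for ${\rm Re}\lambda\ge0$, with $\kappa=\max(\sigma-\pi,0)<\pi$. Carlson's theorem gives $F\equiv0$.

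*Step 2. There is an integer $L$ such that every $B\in\mathcal B$ with double zeros at $1,\dots,L$ satisfies $|B(0)|<\eta$.* Otherwise, choose a counterexample for each $L$. By Montel's theorem, a subsequence converges locally uniformly to a function in $\mathcal B$. This limit has double zeros at all positive integers and modulus at least $\eta$ at zero, contradicting step 1.

*Step 3. No choice of signs satisfies equation (10).* For each $k\ge0$, consider the word $(A(k+1),\dots,A(k+L))$. There are at most $2^L$ such words. Let $k$ be the smallest index whose word recurs, say at $k'>k$. The function $A(\lambda+k)-A(\lambda+k')$ belongs to $\mathcal B$ and has double zeros at $1,\dots,L$. Step 2 gives

$$|A(k)-A(k')|<\eta\le1 .$$

If $k\ge1$, both values are $\pm1$ and must be equal. The words at $k-1$ and $k'-1$ then coincide, contradicting the minimality of $k$. If $k=0$, then $|A(0)|>1-\eta$, contradicting equation (10). This completes the proof of Result 2.

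### Proof of the error bound

First set $p=0$ and fix a realization of $\beta$. By equation (5), averaging over the orientation of a cell gives the ideal cell followed by the channel

$$\rho\mapsto\cos^2(\varphi/2)\,\rho+\sin^2(\varphi/2)\,Z\rho Z .$$

The orientations are independent. The full sequence is therefore a mixture in which the ideal operation has weight at least

$$\prod_{i=1}^N\cos^2(\varphi_i/2)\ge1-\sum_{i=1}^N\sin^2(\varphi_i/2).$$

By stationarity, each term in the sum has mean $[1-W(\tau)]/2$, where $W(\tau)=\mathbb E\cos\varphi$. The total weight of the remaining terms bounds half the diamond distance. Correlations between the $\varphi_i$ play no part.

Now add a bath of dimension $D$, with its own Hamiltonian and a coupling to $Z$, initially maximally mixed. Apart from the ideal rotation, a cell acts as

$$I\otimes\tfrac12(Y_++Y_-)+s\,Z\otimes\tfrac12(Y_+-Y_-),$$

where $Y_\pm$ are the bath unitaries, including the phases due to $\beta$, along the two echo paths. Averaging over $s$ removes the cross terms and leaves these two terms as Kraus operators. The bath marginal evolves under an equal mixture of $Y_+$ and $Y_-$, so it stays maximally mixed. In every cell, the mean probability of the $Z$ branch is thus $[1-W(\tau)]/2$, now with

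$$W(\tau)=\mathbb E\,{\rm Re}\,{\rm tr}(Y_-^\dagger Y_+)/D .$$

This is again the Hahn-echo coherence. A union bound over the cells gives the same estimate as before.

Finally, $p$ is defined as a uniform bound on half the diamond distance between an actual cell, with its adjoining pulses, and the cell just described. The distance is taken on the joint system of data spin, parities and bath. The triangle inequality adds at most $Np$, which proves equation (4).

Process infidelity is linear in the channel. For any given distribution of outcomes, some fixed sequence of orientations therefore meets the same bound on the mean infidelity.

## Data availability

No experimental or simulated data were generated. The device parameters are taken from ref. [1].

**Extended Data Table 1 | Error of the feedforward step.** We use $t_\pi=42$ µs and $W(t)=\exp[-(t/76.3\ \text{µs})^\alpha]$. The values of $\alpha$ and $p$ are assumptions. The first row gives dephasing alone, and the other rows are upper bounds from equation (4). Durations exclude pulses, which take about 1 µs per $\pi$ rotation in ref. [1]. Syndrome extraction is also excluded, so these numbers are not instrument fidelities.

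| Operation | Duration | $\alpha=1$, $p=10^{-3}$ | $\alpha=2$, $p=10^{-2}$ | $\alpha=2$, $p=10^{-3}$ |
|---|---|---|---|---|
| One bit, single echo of ref. [1] | 84 µs | 0.334 | 0.351 | 0.351 |
| One bit, echo cells | 42 µs | 0.213 ($N=1$) | 0.078 ($N=4$) | 0.025 ($N=12$) |
| Majority of three, equation (3) | 126 µs | 0.728 ($N=6$) | 0.233 ($N=12$) | 0.074 ($N=36$) |
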